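\documentclass[12pt]{article}
\usepackage[letterpaper, margin=2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\fp}[1]{\{#1\}}
\newcommand{\pv}[1]{\langle #1\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\Large\bf A SHORT PROOF OF THE VARIATION THEOREM\\ FOR WEIERSTRASS BRIDGES}
\author{Claude}
\date{Autonomous unpublished manuscript}
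\maketitle

\begin{abstract}
Schied and Zhang determined the $p$-th variation of the fractional Wiener--Weierstra\ss\ bridge along the $b$-adic partitions in both of its noncritical regimes. We give a short, self-contained proof of their theorem that treats all Hurst parameters at once. When the Weierstra\ss\ series dominates, positivity of the variation follows from self-similarity at a single point. When the underlying bridge dominates, one elementary covariance bound with an integrable singularity controls both the mean and the variance of the approximating sums. A few more lines recover the limit theorem for the critical case.
\end{abstract}

\noindent{\it Keywords:} Fractional Wiener--Weierstra\ss\ bridge, $p$-th variation, roughness exponent, self-similarity, second-moment method\medskip

\noindent{\it MSC 2020:} 60G22, 60G15, 60G17, 28A80

\section{Introduction}

Fix $\alpha\in(0,1)$ and an integer $b\ge2$, and write $\fp{x}$ for the fractional part of $x$. Every continuous $\phi:[0,1]\to\bR$ with $\phi(0)=\phi(1)$ generates a continuous function
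\begin{equation}\label{f eq}
f(t):=\sum_{m=0}^\infty\alpha^m\phi(\fp{b^mt}),\qquad 0\le t\le1.
\end{equation}
The functions of Weierstra\ss\ and of Takagi--van der Waerden are of this form. The $p$-th variation of $f$, a quantity that underlies pathwise It\^o calculus \cite{CP}, was computed for Lipschitz continuous $\phi$ in \cite{SZ20}; H\"older continuous $\phi$ are treated in \cite{SZ24,BK}. Taking for $\phi$ a fractional Brownian bridge with Hurst parameter $H$, Schied and Zhang \cite{SZ24} obtained a Gaussian process $X$ with nonstationary increments, the fractional Wiener--Weierstra\ss\ bridge. Their main theorem says that $X$ has finite, nonzero, and linear variation of order $1/(H\wedge K)$ whenever $H$ differs from $K:=1\wedge(-\log_b\alpha)$. Further path properties appear in \cite{SZpaths}, and the critical case $H=K$ was recently settled in \cite{SZ26}.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{SZ24}. It rests on two observations. For $H>K$, the variation is positive as soon as one particular Gaussian series is nonzero, and this series can be compared with a rescaled copy of itself. For $H<K$, the normalized increments of the underlying bridge at levels $i,j$ and locations $s,u$ have covariance $O(b^{-\eps(i+j)}|s-u|^{-2\eps})$ for a small $\eps>0$. This bound is far from sharp, but it factorizes in $i$ and $j$ and its singularity is integrable. Since $s\mapsto\fp{bs}$ preserves Lebesgue measure, we can integrate it without keeping track of how the $b$-adic intervals of different levels overlap.

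The closest earlier argument is the proof for $H=K$ in \cite{SZ26}, which already combines the second-moment method with a Hermite expansion. That technique is classical, as is the Gaussian covariance inequality behind it \cite{Gebelein,Taqqu}. Our contribution is the way in which the two moments are estimated, together with the positivity argument. Remark~\ref{comparison} compares the proofs.

The results are stated in Section~\ref{results} and proved in Section~\ref{proofs}. Appendix~\ref{appendix} contains the deterministic step.

\section{Statement of main results}\label{results}

Let $W$ be a fractional Brownian motion with Hurst parameter $H\in(0,1)$, that is, a continuous centered Gaussian process with $\bE[W(s)W(t)]=\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$. It is $H$-self-similar, has stationary increments, and its paths are almost surely H\"older continuous on $[0,1]$ with every exponent below $H$. Let $\kappa:[0,1]\to[0,1]$ be H\"older continuous with exponent $\tau\in(H,1]$, with $\kappa(0)=0$ and $\kappa(1)=1$, and put
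$$B(t):=W(t)-\kappa(t)W(1),\qquad 0\le t\le1.$$

\begin{definition}[\cite{SZ24}]
The \emph{fractional Wiener--Weierstra\ss\ bridge} is the process
$$X(t):=\sum_{m=0}^\infty\alpha^mB(\fp{b^mt}),\qquad 0\le t\le1.$$
\end{definition}

For $f\in C[0,1]$, extended by $f(t):=f(1)$ for $t>1$, the $p$-th variation along the $b$-adic partitions is
\begin{equation}\label{pvar eq}
\pv{f}^{(p)}_t:=\lim_{n\uparrow\infty}\sum_{k=0}^{\lfloor tb^n\rfloor}\big|f((k+1)b^{-n})-f(kb^{-n})\big|^p,\qquad t\in[0,1],
\end{equation}
whenever these limits exist. As in \cite{HS}, $f$ has \emph{roughness exponent} $R$ if $\pv{f}^{(q)}_1$ is infinite for $q<1/R$ and zero for $q>1/R$. Recall that $K=1\wedge(-\log_b\alpha)$, and let
$$c_H:=\bE\big[|W(1)|^{1/H}\big]=\frac{2^{1/(2H)}\Gamma\big(\frac{H+1}{2H}\big)}{\sqrt\pi}.$$

\begin{theorem}[{Schied and Zhang \cite[Theorem 2.3]{SZ24}}]\label{main thm}
If $H\neq K$, then the sample paths of $X$ have almost surely the roughness exponent $H\wedge K$, and the following hold.
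\begin{enumerate}[{\rm(a)}]
\item If $H>K$, there is a random variable $V$ with values in $(0,\infty)$ such that, almost surely,
$$\pv{X}^{(1/K)}_t=V\cdot t\qquad\text{for all $t\in[0,1]$.}$$
\item If $H<K$, then, almost surely,
$$\pv{X}^{(1/H)}_t=\frac{c_H}{(1-\alpha^2b^{2H})^{1/(2H)}}\cdot t\qquad\text{for all $t\in[0,1]$.}$$
\end{enumerate}
\end{theorem}

Our estimates for part (b) also cover the critical case. The next result is due to \cite[Theorem 2.4]{SZ24} for $H=1/2$ and to \cite[Theorem 2.2]{SZ26} in general. It is not used in the proof of Theorem~\ref{main thm}.

\begin{theorem}\label{critical thm}
If $H=K$, then, almost surely,
$$\lim_{n\uparrow\infty}\frac1{n^{1/(2H)}}\sum_{k=0}^{\lfloor tb^n\rfloor}\big|X((k+1)b^{-n})-X(kb^{-n})\big|^{1/H}=c_H\cdot t\qquad\text{for all $t\in[0,1]$.}$$
\end{theorem}

\begin{remark}\label{comparison}
In \cite{SZ24}, the positivity of $V$ is derived from the nondegeneracy of a family of fractional Wiener integrals, with separate arguments for $H<1/2$, $H=1/2$, and $H>1/2$. We need only one member of that family, and Lemma~\ref{Z lemma} handles it by scaling.

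The expected sums are computed in \cite{SZ24} (for $H<K$) and in \cite{SZ26} (for $H=K$) by an arithmetic injectivity argument, followed by different estimates for $H\ge1/2$ and $H<1/2$. Almost sure convergence is a further task. In \cite{SZ24} it comes from the Borell--TIS inequality, whose variance parameter is bounded by two successive inductions, and in \cite{SZ26} from two-scale covariance estimates, a Frobenius norm bound, and a Hermite expansion. Here, Lemmas~\ref{cov lemma} and~\ref{integrated lemma} supply the covariance estimates for both tasks, for all $H\le K$ and all $t$. Apart from the properties of $W$ listed above, the only Gaussian result we quote is the Hermite expansion \eqref{Hermite eq}.
\end{remark}

\section{Proofs}\label{proofs}

Throughout, $p:=1/(H\wedge K)>1$, and $L$ is a finite constant that depends only on $\alpha,b,H,\kappa,\tau$ and may change from line to line.

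We first write the sums in \eqref{pvar eq} as integrals of step functions. For an interval $I=[u,v]$, let $\Delta f(I):=f(v)-f(u)$. For $s\in[0,1)$, let
$$I_n(s):=\big[\lfloor sb^n\rfloor b^{-n},(\lfloor sb^n\rfloor+1)b^{-n}\big],\qquad \Delta_nf(s):=\Delta f(I_n(s)),\qquad Ts:=\fp{bs}.$$
The map $T$ preserves Lebesgue measure on $[0,1)$. For $f\in C[0,1]$ we have
\begin{equation}\label{integral eq}
\sum_{k=0}^{\lfloor tb^n\rfloor}\big|f((k+1)b^{-n})-f(kb^{-n})\big|^p=\int_0^t\big|b^{n/p}\Delta_nf(s)\big|^p\,ds+o(1),
\end{equation}
because the sum and the integral differ by at most the last summand.

Now let $f$ be as in \eqref{f eq}. Multiplication by $b^m$ maps $I_n(s)$ onto an integer translate of $I_{n-m}(T^ms)$ if $m<n$, and onto an interval with integer endpoints if $m\ge n$. Since $\phi(0)=\phi(1)$, the substitution $i=n-m$ gives
\begin{equation}\label{increment eq}
\Delta_nf(s)=\sum_{i=1}^n\alpha^{n-i}\Delta_i\phi(T^{n-i}s).
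\end{equation}
This is the random-digit representation of \cite{SZ20,SZ24}, with the digits of $s$ as the random digits.

The claim about the roughness exponent follows from parts (a) and (b) in the usual way; cf.~\cite{MS}. Indeed, let $V_n^{(q)}$ be the sum of the $q$-th powers of the absolute increments of $X$ at level $n$, and let $\omega_n:=\sup_s|\Delta_nX(s)|$. Then $V^{(q)}_n\le\omega_n^{q-p}V_n^{(p)}$ for $q>p$ and $V^{(p)}_n\le\omega_n^{p-q}V_n^{(q)}$ for $q<p$. As $\omega_n\to0$ and $V_n^{(p)}$ has a limit in $(0,\infty)$, we get $V_n^{(q)}\to0$ in the first case and $V_n^{(q)}\to\infty$ in the second.

\subsection{Proof of Theorem \ref{main thm} (a)}

Here $K<H$, so $\alpha b^H>1$.

\begin{lemma}\label{Z lemma}
The random variable $Z:=\sum_{i=1}^\infty\alpha^{-i}B(b^{-i})$ is almost surely nonzero.
\end{lemma}

\begin{proof}
Since $\alpha b^\tau>\alpha b^H>1$, the number $c:=\sum_{i\ge1}\alpha^{-i}\kappa(b^{-i})\ge0$ is finite, and the series
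$$Z=\sum_{i=1}^\infty\alpha^{-i}W(b^{-i})-cW(1)\qquad\text{and}\qquad Z':=\sum_{i=1}^\infty\alpha^{-i}W(b^{-i-1})-cW(b^{-1})$$
converge almost surely and in $L^2$. Thus $Z$ is centered Gaussian, and it suffices to rule out that $Z=0$ almost surely. In that case $Z'=0$ almost surely as well, because $Z'$ has the law of $b^{-H}Z$ by self-similarity. The two series cancel in
$$\alpha Z-Z'=(1+c)W(b^{-1})-\alpha cW(1),$$
so $W(b^{-1})=\lambda W(1)$ with $\lambda:=\alpha c/(1+c)\in[0,1)$. Taking the standard deviations of $W(b^{-1})$ and of $W(1)-W(b^{-1})$ gives $b^{-H}=\lambda$ and $(1-b^{-1})^H=1-\lambda$. This is impossible, since $x^H+(1-x)^H>1$ for $0<x<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm} {\rm(a)}]
Pick $\gamma\in(K,H)$. Almost surely, $B$ is H\"older continuous with exponent $\gamma$ and $Z\ne0$. Proposition~\ref{det prop}, applied pathwise with $\phi=B$, yields the assertion with $V=\pv{X}_1^{(1/K)}$.
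\end{proof}

\subsection{Proof of Theorem \ref{main thm} (b)}

Let $\rho:=\alpha b^H$, so that $H<K$ is equivalent to $\rho<1$. Put $G_i:=b^{iH}\Delta_iB$. By \eqref{increment eq},
\begin{equation}\label{Y eq}
Y_n(s):=b^{nH}\Delta_nX(s)=\sum_{i=1}^n\rho^{n-i}G_i(T^{n-i}s).
\end{equation}
In view of \eqref{integral eq} and $p=1/H$, we must find the limit of
$$S_n(t):=\int_0^t|Y_n(s)|^p\,ds.$$

\subsubsection{Covariance bounds}

The two lemmas in this section do not require $\rho<1$. Let $\eps:=\frac13\min\{H,\tau-H\}$, and note that
$$H+\eps\le\min\{2H,\tau\}\le1\qquad\text{and}\qquad 4\eps<1.$$
Bounds on fractional Brownian covariances in terms of the lengths and the distance of the two intervals are common; see, e.g., \cite[Section 3]{YCL} and \cite[Section 3.2.2]{SZ24}. The following version holds for all $H$ and all relative positions of the intervals.

\begin{lemma}\label{cov lemma}
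For $i,j\in\bN$ and $s,u\in[0,1)$, let $d:=\diam(I_i(s)\cup I_j(u))$, so that $d\ge|s-u|$. Then
$$\big|\bE[G_i(s)G_j(u)]\big|\le Lb^{-\eps(i+j)}d^{-2\eps}\qquad\text{and}\qquad\big|\bE[G_i(s)^2]-1\big|\le Lb^{-2\eps i}.$$
\end{lemma}

\begin{proof}
We claim that all nondegenerate closed intervals $I,J\subseteq[0,1]$ satisfy
\begin{equation}\label{W cov eq}
\big|\bE[\Delta W(I)\Delta W(J)]\big|\le L(|I||J|)^{H+\eps}\diam(I\cup J)^{-2\eps}.
\end{equation}
Both sides are invariant under translations and homogeneous of degree $2H$ under dilations. So we may assume that the convex hull of $I\cup J$ is $[0,1]$, and also that $|I|\le|J|$. If $J=[v,w]$, the covariance is the increment over $I$ of the function $x\mapsto\frac12(|x-v|^{2H}-|x-w|^{2H})$. As $|x|^{2H}$ is H\"older continuous on $[-1,1]$ with exponent $H+\eps$, this increment is at most $L|I|^{H+\eps}$ in absolute value. This proves \eqref{W cov eq} if $|J|\ge1/3$. If $|J|<1/3$, then $I$ and $J$ are at least $1/3$ apart, and the left-hand side of \eqref{W cov eq} equals
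$$H|2H-1|\int_I\int_J|x-y|^{2H-2}\,dy\,dx\le L|I||J|\le L(|I||J|)^{H+\eps}.$$

Next, $\Delta B(I)=\Delta W(I)-\Delta\kappa(I)W(1)$. We have $|\Delta\kappa(I)|\le L|I|^{H+\eps}$, and \eqref{W cov eq} with $J=[0,1]$ gives $|\bE[\Delta W(I)W(1)]|\le L|I|^{H+\eps}$. Hence
\begin{equation}\label{B cov eq}
\big|\bE[\Delta B(I)\Delta B(J)]-\bE[\Delta W(I)\Delta W(J)]\big|\le L(|I||J|)^{H+\eps}.
\end{equation}
Take $I=I_i(s)$ and $J=I_j(u)$, and divide by $(|I||J|)^H$. Since $d\le1$, the first assertion follows from \eqref{W cov eq} and \eqref{B cov eq}. The second is \eqref{B cov eq} with $J=I$.
\end{proof}

We now integrate these bounds. Let
$$C_n(s,u):=\bE[Y_n(s)Y_n(u)],\qquad\sigma_n^2:=\sum_{i=1}^n\rho^{2(n-i)},\qquad\delta_n:=\bigg(\sum_{i=1}^n\rho^{n-i}b^{-\eps i}\bigg)^2.$$

\begin{lemma}\label{integrated lemma}
For all $n\in\bN$,
$$\|C_n\|_{L^2([0,1)^2)}\le L\delta_n\qquad\text{and}\qquad\int_0^1\big|C_n(s,s)-\sigma_n^2\big|\,ds\le L\delta_n.$$
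\end{lemma}

\begin{proof}
Put $w_i:=\rho^{n-i}b^{-\eps i}$, so that $\delta_n=\sum_{i,j=1}^nw_iw_j$. By \eqref{Y eq} and Lemma~\ref{cov lemma},
\begin{align*}
|C_n(s,u)|&\le L\sum_{i,j}w_iw_j\big|T^{n-i}s-T^{n-j}u\big|^{-2\eps},\\
\big|C_n(s,s)-\sigma_n^2\big|&\le L\sum_iw_i^2+L\sum_{i\ne j}w_iw_j\big|T^{n-i}s-T^{n-j}s\big|^{-2\eps}.
\end{align*}
Since $T$ preserves Lebesgue measure, each kernel in the first line has the same $L^2$-norm as $|s-u|^{-2\eps}$. This norm is finite because $4\eps<1$, and the first bound follows. In the second line, $T^{n-i}s-T^{n-j}s$ is congruent modulo $1$ to $Ns$, where $N:=b^{n-i}-b^{n-j}$ is a nonzero integer. Therefore
$$\int_0^1\big|T^{n-i}s-T^{n-j}s\big|^{-2\eps}\,ds\le\int_0^1\dist(Ns,\bZ)^{-2\eps}\,ds=\int_0^1\dist(s,\bZ)^{-2\eps}\,ds<\infty,$$
which gives the second bound.
\end{proof}

\subsubsection{Convergence of the expectation}

Now we use $\rho<1$. The sequence $(\delta_n)$ is summable, since $\delta_n\le n^2(\rho\vee b^{-\eps})^{2n}$. So Lemma~\ref{integrated lemma} shows that $s\mapsto C_n(s,s)$ converges in measure to $\lim_n\sigma_n^2=(1-\rho^2)^{-1}$. Moreover, $\bE[G_i(s)^2]\le L$, and Minkowski's inequality in \eqref{Y eq} gives $C_n(s,s)\le L$. As $Y_n(s)$ is centered Gaussian, bounded convergence yields
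\begin{equation}\label{mean eq}
\bE[S_n(t)]=c_H\int_0^tC_n(s,s)^{p/2}\,ds\longrightarrow\frac{c_H\,t}{(1-\rho^2)^{p/2}}.
\end{equation}

\subsubsection{Almost sure convergence}

Let $\xi,\eta$ be jointly Gaussian standard normal variables with correlation $r$. If $\bE[g(\xi)^2]<\infty$ and $a_0,a_1,\dots$ are the coefficients of $g$ in the orthonormal basis of Hermite polynomials, then
\begin{equation}\label{Hermite eq}
\cov(g(\xi),g(\eta))=\sum_{k=1}^\infty a_k^2r^k;
\end{equation}
see \cite[Section 1.1.1]{Nualart}. For the even function $g(x)=|x|^p$ we have $a_1=0$, so the covariance is at most $r^2\var(g(\xi))$. By scaling and $r^2\le|r|^q$, every centered Gaussian pair $(\xi,\eta)$ thus satisfies
\begin{equation}\label{power cov eq}
\cov(|\xi|^p,|\eta|^p)\le L\big(\bE[\xi^2]\,\bE[\eta^2]\big)^{(p-q)/2}\,\big|\bE[\xi\eta]\big|^q\qquad\text{for $1\le q\le p\wedge2$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main thm} {\rm(b)}]
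By \eqref{power cov eq} with $q=1$, the bound $C_n(s,s)\le L$, and Lemma~\ref{integrated lemma},
$$\var(S_n(t))=\int_0^t\!\!\int_0^t\cov\big(|Y_n(s)|^p,|Y_n(u)|^p\big)\,ds\,du\le L\int_0^1\!\!\int_0^1|C_n(s,u)|\,ds\,du\le L\delta_n.$$
Hence $\sum_n(S_n(t)-\bE[S_n(t)])^2$ has finite expectation, and its terms tend to zero almost surely. By \eqref{mean eq}, with probability one, $S_n(t)\to c_H(1-\rho^2)^{-p/2}\,t$ for all rational $t\in[0,1]$. Each $S_n$ is nondecreasing and the limit is continuous, so on the same event the convergence holds for all $t\in[0,1]$. Now \eqref{integral eq} gives the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{critical thm}}

Here $\rho=1$, so $\sigma_n^2=n$ and $\delta_n\le L$. In Lemma~\ref{cov lemma} we have $d\ge b^{-(i\wedge j)}$, and therefore
$$C_n(s,s)\le L\sum_{i,j=1}^nb^{-\eps|i-j|}\le Ln.$$
By Lemma~\ref{integrated lemma}, $C_n(s,s)/n\to1$ in measure. As in \eqref{mean eq}, it follows that $\bE[n^{-p/2}S_n(t)]\to c_Ht$. Next, \eqref{power cov eq} with $q:=p\wedge2$ and Lemma~\ref{integrated lemma} give
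$$\var\big(n^{-p/2}S_n(t)\big)\le Ln^{-p}\,n^{p-q}\int_0^1\!\!\int_0^1|C_n(s,u)|^q\,ds\,du\le Ln^{-q}.$$
Since $q>1$, these variances are summable, and we conclude as in the preceding proof.\qed

\appendix

\section{Variation of fractal functions with H\"older continuous base}\label{appendix}

The existence and linearity of the variation in the next proposition are known from \cite[Proposition A.2]{SZ24}, which extends \cite[Theorem 2.1]{SZ20}. The idea of testing positivity at the points $b^{-i}$ also comes from these papers, where the values $\phi(b^{-i})$ are required to have one sign. We ask only that a weighted sum of these values be nonzero, which makes the criterion applicable to the paths of $B$.

\begin{proposition}\label{det prop}
Let $\phi$ be H\"older continuous with exponent $\gamma\in(K,1]$, with $\phi(0)=\phi(1)=0$, and let $f$ be given by \eqref{f eq}. Then there is $v\in[0,\infty)$ such that $\pv{f}^{(1/K)}_t=vt$ for all $t\in[0,1]$. If $z:=\sum_{i=1}^\infty\alpha^{-i}\phi(b^{-i})$ is nonzero, then $v>0$.
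\end{proposition}

\begin{proof}
Let $p=1/K$. As $K<1$, we have $b^{1/p}=\alpha^{-1}$ and $\alpha b^\gamma>1$. By \eqref{increment eq},
$$y_n:=b^{n/p}\Delta_nf=\sum_{i=1}^n\alpha^{-i}(\Delta_i\phi)\circ T^{n-i}.$$
For $m\le n$, the first $m$ terms add up to $y_m\circ T^{n-m}$. So, if $C$ is the H\"older constant of $\phi$,
\begin{equation}\label{tail eq}
\big|y_n-y_m\circ T^{n-m}\big|\le r_m:=C\sum_{i>m}(\alpha b^\gamma)^{-i},
\end{equation}
and $r_m\to0$. The bounded function $|y_m\circ T^{n-m}|^p$ has period $b^{m-n}$, and its mean over a period is $\|y_m\|_{L^p[0,1]}^p$. Its integral over $[0,t]$ therefore tends to $t\|y_m\|_{L^p[0,1]}^p$ as $n\uparrow\infty$. By Minkowski's inequality,
$$\limsup_{n\uparrow\infty}\Big|\|y_n\|_{L^p[0,t]}-t^{1/p}\|y_m\|_{L^p[0,1]}\Big|\le r_m\qquad\text{for all $m\in\bN$ and $t\in[0,1]$.}$$
The case $t=1$ shows that $v:=\lim_n\|y_n\|^p_{L^p[0,1]}$ exists and is finite. Letting $m\uparrow\infty$ for general $t$ then gives $\|y_n\|^p_{L^p[0,t]}\to vt$, which is the first assertion by \eqref{integral eq}.

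Finally, $y_m(0)=\sum_{i=1}^m\alpha^{-i}\phi(b^{-i})\to z$. If $z\neq0$, we can thus fix $m$ with $|y_m(0)|>r_m$. The function $y_m$ is constant on $[0,b^{-m})$, and $T$ preserves Lebesgue measure. So \eqref{tail eq} shows that, for each $n\ge m$, we have $|y_n|\ge|y_m(0)|-r_m$ on a set of measure $b^{-m}$. Hence $v\ge b^{-m}(|y_m(0)|-r_m)^p>0$.
\end{proof}

\end{document}
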